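\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dl}{\mathrm{d}^{\Lambda}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bdl}{\mathbf{d}^{\Lambda}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\solvmfd}{\Gamma\backslash G}
\newcommand{\step}[2]{\par\smallskip\noindent\texttt{Step #1} -- {\itshape #2}\ }
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\id}{id}
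\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Bott-Chern cohomology of arbitrary symplectic forms on infra-solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic Bott-Chern cohomology, Aeppli cohomology, solvmanifolds, local systems, Lefschetz complexes}
\subjclass[2010]{53D05; 22E25; 57T15; 58A14}

\begin{document}

\begin{abstract}
For every symplectic form and every local system on a compact infra-solvmanifold, we show that the Tseng-Yau cohomologies are computed by a finite-dimensional sub-complex isomorphic to an explicit complex of invariant forms. The symplectic form need not be invariant. This follows from a classification theorem. For compact symplectic manifolds of a given dimension, the space of forms with the operators $\de$, $\dl$, $L$, $\Lambda$ is determined by the ranks of the Lefschetz maps in cohomology, up to an isomorphism that preserves all Sobolev spaces.
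\end{abstract}

\maketitle

\section*{Introduction}

On a $2n$-dimensional symplectic manifold $(X,\omega)$, the differential forms carry the Lefschetz operator $L=\omega\wedge\cdot$, its dual $\Lambda$, and the Koszul-Brylinski operator $\dl=[\de,\Lambda]$. With these operators L.-S. Tseng and S.-T. Yau, \cite{tseng-yau}, built the cohomologies
$$ H^\bullet_{BC} \;:=\; \frac{\ker\de\cap\ker\dl}{\imm\de\dl} \qquad\text{and}\qquad H^\bullet_{A} \;:=\; \frac{\ker\de\dl}{\imm\de+\imm\dl} \;, $$
now known as the {\em symplectic Bott-Chern} and {\em Aeppli cohomologies}. The same definitions apply to the space $\wedge^\bullet(X;E)$ of forms with values in a flat vector bundle $E$.

\medskip

Let $X=\solvmfd$ be a {\em solvmanifold}, so that $\Gamma$ is a lattice in a simply-connected solvable Lie group $G$. For a left-invariant $\omega$, M. Macr\`i proved in \cite{macri} that left-invariant forms compute $H_{BC}$ and $H_A$ whenever they compute the de Rham cohomology. In general the de Rham cohomology is computed by another finite-dimensional complex $A^\bullet_\Gamma$, \cite{kasuya-jdg}. The main theorem of D. Angella and H. Kasuya, \cite[Theorem 6.8]{angella-kasuya}, says that $A^\bullet_\Gamma$ computes $H_{BC}$ and $H_A$ provided that $\omega$ is left-invariant and belongs to $A^2_\Gamma$. They also treat two classes of local systems: those satisfying the conditions of Hattori or Mostow, and certain line bundles. Later comparison results concern invariant locally conformally symplectic structures, \cite{aot}, and invariant generalized complex structures, \cite{pinto}.

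In this paper we remove all the hypotheses on $\omega$ and on the local system, and we allow $X$ to be a compact infra-solvmanifold. Let $\Gamma$ be its fundamental group. By the work of O. Baues, \cite{baues}, and Kasuya, \cite{kasuya-central}, the de Rham cohomology with values in any flat bundle $E$ is computed by a finite-dimensional complex $A^\bullet_\Gamma(E)$ of invariant forms, see Section \ref{subsec:model}. For solvmanifolds and trivial coefficients it is the complex $A^\bullet_\Gamma$ above.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:main}).}
{\itshape Let $X$ be a compact infra-solvmanifold, $\omega$ any symplectic form on $X$, and $E$ any flat vector bundle on $X$. Then $\omega$ is cohomologous to a symplectic form $\omega_0\in A^2_\Gamma$, and there is an automorphism $\Psi$ of the complex $(\wedge^\bullet(X;E),\de)$ that conjugates the operators $L$, $\Lambda$, $\dl$ of $\omega_0$ to those of $\omega$. The finite-dimensional sub-complex $\Psi(A^\bullet_\Gamma(E))$ computes the symplectic Bott-Chern and Aeppli cohomologies of $(X,\omega)$ with values in $E$.}
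\smallskip

We also give a closed formula for a first-order differential operator that turns representatives in $A^\bullet_\Gamma(E)$ into representatives for $\omega$. If $\omega$ is a left-invariant form on a solvmanifold, then $\Psi$ can be taken to be a right translation (Proposition \ref{prop:invariant}). Even in that case the sub-complex may have to be moved (Example \ref{ex:sol}).

For a general $\omega$, Moser's argument, \cite{moser}, is not available: cohomologous symplectic forms need not be isotopic, even on the $4$-torus, \cite{four-torus}. We replace it with the following classification, which holds for all compact symplectic manifolds.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:classification}).}
{\itshape Let $X_0$ and $X_1$ be compact symplectic manifolds of the same dimension, with flat bundles $E_0$ and $E_1$. Every graded isomorphism $H^\bullet_{dR}(X_0;E_0)\to H^\bullet_{dR}(X_1;E_1)$ commuting with $L$ is induced by an isomorphism $\wedge^\bullet(X_0;E_0)\to\wedge^\bullet(X_1;E_1)$ that commutes with $\de$, $\dl$, $L$, $\Lambda$ and is bounded, together with its inverse, in every Sobolev norm.}
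\smallskip

These isomorphisms are linear. We do not claim that they respect the wedge product, and we do not decide whether every symplectic form on a solvmanifold is symplectomorphic to a form in $A^2_\Gamma$.

\medskip

The closest earlier results for non-invariant forms are the following. C.-J. Tsai, Tseng, and Yau, \cite{tty}, expressed the primitive parts of $H_{BC}$ and $H_A$ through kernels and cokernels of Lefschetz maps. H.~L. Tanaka and Tseng, \cite{tanaka-tseng}, showed that the $A_\infty$-algebras of filtered forms depend, up to equivalence, only on $[\omega]$. For trivial coefficients, these results and \cite{kasuya-jsg} already imply that $\omega$ and $\omega_0$ have isomorphic cohomology groups. What is new here is that the full complexes are isomorphic, with all their operators; this is what produces the sub-complex. We also find the least possible dimension of a sub-complex stable under these operators and computing the two cohomologies (Corollary \ref{cor:numbers}).

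Sections \ref{sec:prelim} and \ref{sec:computations} are algebraic. Section \ref{sec:manifolds} proves the classification, Section \ref{sec:solv} treats infra-solvmanifolds, and Section \ref{sec:applications} contains applications and examples.

\section{Preliminaries and notations on Lefschetz complexes}\label{sec:prelim}

In this section, we fix the algebraic setting. Vector spaces are over $\K\in\{\R,\C\}$ and may have infinite dimension.

\subsection{Lefschetz complexes}
A {\em Lefschetz complex with centre $n\in\Z$} is a graded vector space $A^\bullet$, non-zero in finitely many degrees, with operators $\de$, $L$, $\Lambda$ of degrees $1$, $2$, $-2$ such that
$$ \de^2=0\;,\qquad [\de,L]=0\;,\qquad [\Lambda,L]=H\;,\qquad\text{where } H:=n-k \text{ on } A^k \;. $$
The name is borrowed from \cite{tomassini-wang}; compare \cite{yan} and \cite[\S1]{angella-kasuya}. A {\em Lefschetz sub-complex} is a graded subspace stable under $\de$, $L$, $\Lambda$.

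The operators $L$, $\Lambda$, $H$ define an $\slf_2$-action. A homogeneous element $a$ generates the finite-dimensional module spanned by the $L^i\Lambda^ja$. Hence $A$ is a direct sum of finite-dimensional irreducible modules. Each of them has a basis $p,Lp,\dots,L^wp$, where $p\in A^{n-w}$ is {\em primitive}, that is, $\Lambda p=0$, and
\begin{equation}\label{eq:string}
\Lambda L^jp \;=\; j\,(w-j+1)\,L^{j-1}p \;.
\end{equation}
We will use three consequences.
\begin{itemize}
\item[(L1)] The map $L\colon A^{n-1}\to A^{n+1}$ is bijective.
\item[(L2)] One has $A^n=(A^n\cap\ker L)\oplus LA^{n-2}$ and $A^n\cap\ker L=A^n\cap\ker\Lambda$.
\item[(L3)] If $a\in A^{n+1}$ and $La=0$, then $\Lambda^2a=0$.
\end{itemize}
The inverse of the map in (L1) is the finite sum
\begin{equation}\label{eq:inverse}
L^{-1} \;=\; \sum_{j\geq1}\frac{(-1)^{j-1}}{(j!)^2}\,L^{j-1}\Lambda^j \;.
\end{equation}
Indeed, $A^{n+1}$ is spanned by elements $a=L^mp$ with $w=2m-1$ and $m\geq1$. By \eqref{eq:string} we have $L^j\Lambda^ja=\prod_{i=0}^{j-1}(m^2-i^2)\,a$. Set $R_j:=\prod_{i=1}^j(1-m^2/i^2)$. Then $L$ composed with the sum in \eqref{eq:inverse} multiplies $a$ by $\sum_{j\geq1}(R_{j-1}-R_j)=R_0-R_m=1$.

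\subsection{The complex of homomorphisms}
Let $A$ and $B$ be Lefschetz complexes with the same centre, and let $\Hom^j(A,B)$ be the space of linear maps of degree $j$. For $F\in\Hom^j(A,B)$, set
$$ \bd F:=\de F-(-1)^jF\de\;,\qquad \bL F:=LF-FL\;,\qquad \bLam F:=\Lambda F-F\Lambda \;. $$
Then $\bd^2=[\bd,\bL]=0$ and $[\bLam,\bL]F=HF-FH=-jF$. Thus $\Hom^\bullet(A,B)$ {\em is a Lefschetz complex with centre $0$}. Its operators satisfy the graded Leibniz rule for compositions.

On any Lefschetz complex, set $\dl:=[\de,\Lambda]$ and $\Pi:=\de\dl$. Then
\begin{equation}\label{eq:relations}
[\dl,L]=\de\;,\quad [\dl,\Lambda]=0\;,\quad \de\dl=-\dl\de\;,\quad (\dl)^2=0\;,\quad [\Pi,L]=[\Pi,\Lambda]=0 \;.
\end{equation}
The first identity is $[\dl,L]=[\de,H]=\de$. The second is (L3) applied to $\de\in\Hom^1(A,A)$. The third follows from $\de^2=0$, and its commutator with $\Lambda$ gives the fourth. The last ones follow from these.

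On $\Hom^j(A,B)$ we have $\bdl F=\dl F-(-1)^jF\dl$. Hence, for $F$ of degree $0$,
\begin{equation}\label{eq:ddF}
\bd\bdl F \;=\; \Pi F-\de F\dl+\dl F\de+F\Pi \;.
\end{equation}

\subsection{Morphisms and cohomologies}
A {\em morphism} is an element $f\in\Hom^0(A,B)$ with $\bd f=\bL f=0$. By (L2), it commutes with $\Lambda$ as well, and hence with $\dl$. So it induces maps on $H_{dR}:=\ker\de/\imm\de$ and on the cohomologies $H_{BC}$ and $H_A$ defined as in the Introduction. We call $f$ a {\em quasi-isomorphism} if it induces an isomorphism on $H_{dR}$. By \eqref{eq:relations}, the subspaces $\ker\de\cap\ker\dl$ and $\imm\de+\imm\dl$ are $\slf_2$-submodules.

\section{Cohomology computations for Lefschetz complexes}\label{sec:computations}

In this section, we show that the action of $L$ on $H_{dR}$ determines a Lefschetz complex up to an acyclic summand. The complexes that we compare always have the same centre. Recall that a map of complexes of vector spaces that vanishes in cohomology is null-homotopic.

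\subsection{Construction of morphisms}
The next lemma is the usual argument for finding a primitive representative of a primitive class, see \cite{yan}, carried out in the complex of homomorphisms.

\begin{lem}\label{lem:lift}
Let $f\in\Hom^0(A,B)$ and $h\in\Hom^1(A,B)$ satisfy $\bd f=0$ and $\bL f=\bd h$. Set $K:=\bL^{-1}h\in\Hom^{-1}(A,B)$. Then $f-\bd K$ is a morphism.

In particular, every graded map $\varphi\colon H^\bullet_{dR}(A)\to H^\bullet_{dR}(B)$ commuting with $L$ is induced by a morphism.
\end{lem}

\begin{proof}
The element $K$ exists by (L1). We have $\bd(f-\bd K)=0$ and $\bL(f-\bd K)=\bd h-\bd\bL K=0$. For the second statement, let $f$ be any map of complexes inducing $\varphi$. Then $\bL f$ commutes with $\de$ and vanishes in cohomology, so it has the form $\bd h$. The morphism $f-\bd K$ is homotopic to $f$.
\end{proof}

As for the following result, compare \cite[Corollary 1.3]{angella-kasuya}, where a retraction is assumed, and the exact triangles of \cite{tty}.

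\begin{prop}\label{prop:quasi}
A quasi-isomorphism of Lefschetz complexes induces isomorphisms on $H_{BC}$ and $H_A$.
\end{prop}

\begin{proof}
Let $u\colon A\to A$ be a morphism that vanishes on $H_{dR}$. We first show that $u^2$ vanishes on $H_{BC}$ and $H_A$. Write $u=\bd K$. Then $\bd\bL K=\bL u=0$, so the element $v:=K\circ(\bL K)\in\Hom^0(A,A)$ satisfies
$$ \bd v \;=\; u\circ(\bL K) \;=\; \bL(uK) \;. $$
By (L2), write $v=v_0+\bL v_1$ with $\bL v_0=0$. By \eqref{eq:relations} we have $\bd v_0=-\bL\bdl v_0$. Hence $\bL(uK)=\bL(\bd v_1-\bdl v_0)$, and (L1) gives $uK=\bd v_1-\bdl v_0$. Therefore
$$ u^2 \;=\; \bd(uK) \;=\; -\bd\bdl v_0 \;. $$
By \eqref{eq:ddF}, this map sends $\ker\de\cap\ker\dl$ into $\imm\Pi$, and $\ker\Pi$ into $\imm\de+\imm\dl$, as required.

Now let $f$ be a quasi-isomorphism. By Lemma \ref{lem:lift}, some morphism $g$ induces the inverse map on $H_{dR}$. The morphisms $gf-\id$ and $fg-\id$ then have square zero on $H_{BC}$ and $H_A$. So $gf$ and $fg$ are invertible on these cohomologies, and hence so is $f$.
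\end{proof}

\subsection{Minimal complexes}
We call a Lefschetz complex {\em minimal} if $\Pi=0$ on it. The study of differential forms as a module over the Lie superalgebra generated by $\de$, $L$, $\Lambda$, through its indecomposable representations, goes back to O. Mathieu, \cite{mathieu}. For the analogous decomposition of double complexes into squares and zigzags, see \cite{khovanov-qi,stelzig}. We need a splitting given by formulas, in order to estimate it later.

\begin{lem}\label{lem:minimal}
A morphism $f\colon Z\to Z'$ of minimal complexes that induces isomorphisms on $H_{BC}$ and $H_A$ is bijective. Moreover, a minimal complex $Z$ is zero if $H_{BC}(Z)=0$, and it is finite-dimensional if $H_A(Z)$ is.
\end{lem}

\begin{proof}
We have $H_{BC}(Z)=\ker\de\cap\ker\dl$. If $a\neq0$, then one of $a$, $\de a$, $\dl a$ is a non-zero element of this space. So $H_{BC}(Z)=0$ implies $Z=0$. Applying the same remark to $a\in\ker f$ shows that $f$ is injective.

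We also have $H_A(Z)=Z/(\de Z+\dl Z)$. If a subspace $F$ maps onto this quotient, then $\de Z=\de F$ and $\dl Z=\dl F$, so $Z=F+\de F+\dl F$. This gives the statement on finite dimension. Applied to $f(Z)\subseteq Z'$, it shows that $f$ is surjective.
\end{proof}

Let $A$ be any Lefschetz complex. By complete reducibility, there are an $\slf_2$-submodule $W$ and a map of $\slf_2$-modules $P\colon A\to W$ such that
\begin{equation}\label{eq:WP}
A=W\oplus\ker\Pi \qquad\text{and}\qquad P\Pi w=w \quad\text{for } w\in W \;.
\end{equation}

\begin{prop}\label{prop:split}
Let $W$ and $P$ be as in \eqref{eq:WP}. Set
$$ Q:=W+\de W+\dl W+\Pi W\;,\qquad e:=\bd\bdl P\;,\qquad Z:=\imm\,(\id-e)^3 \;. $$
Then $A=Z\oplus Q$ as Lefschetz complexes, the projection onto $Z$ is $(\id-e)^3$, and $Z$ is minimal. The cohomologies $H_{dR}$, $H_{BC}$, $H_A$ of $Q$ vanish. Each $q\in Q$ is uniquely of the form $q=w_0+\de w_1+\dl w_2+\Pi w_3$ with $w_i\in W$, and
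\begin{equation}\label{eq:components}
\begin{aligned}
w_0&=P\Pi q\;, & w_1&=-P\dl(q-w_0)\;,\\
w_2&=P\de(q-w_0)\;,\qquad & w_3&=P(q-w_0-\de w_1-\dl w_2)\;.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The formulas \eqref{eq:components} follow in turn from \eqref{eq:relations} and \eqref{eq:WP}, and they give uniqueness. Thus, with respect to $\de$ and $\dl$, the space $Q$ is a direct sum of squares with bases $w,\de w,\dl w,\Pi w$. All three cohomologies of a square vanish. The identities
\begin{equation}\label{eq:LonQ}
L\dl w=\dl Lw-\de w\;,\qquad \Lambda\de w=\de\Lambda w-\dl w
\end{equation}
show that $Q$ is a Lefschetz sub-complex.

We have $\bd e=0$ and $\bL e=\bd\bdl\bL P=0$, so $e$ is a morphism. By \eqref{eq:ddF}, its image lies in $Q$, and $\id-e$ maps $W$ into $Q':=\de W+\dl W+\Pi W$. Since $\id-e$ commutes with $\de$ and $\dl$, it maps $Q$ into $Q'$, then $Q'$ into $\Pi W$, and $\Pi W$ to zero. Hence the morphism $\id-(\id-e)^3$ has image in $Q$ and is the identity on $Q$. This proves the splitting. Finally, $\Pi Z\subseteq Z\cap\Pi A=Z\cap\Pi W=0$.
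\end{proof}

We call $Z$ a {\em minimal part} of $A$. Combining Lemma \ref{lem:lift}, Proposition \ref{prop:quasi}, and Lemma \ref{lem:minimal}, we get the following.

\begin{cor}\label{cor:minimal}
Let $Z$ and $Z'$ be minimal parts of $A$ and $A'$. Every graded isomorphism $H^\bullet_{dR}(A)\to H^\bullet_{dR}(A')$ commuting with $L$ is induced by an isomorphism $Z\to Z'$ of Lefschetz complexes.
\end{cor}

\subsection{A normal form}\label{subsec:normal}
Suppose that $H_{dR}(A)$ is finite-dimensional. It has a homogeneous Jordan basis for $L$, made of strings $x,Lx,\dots,L^{\ell-1}x$ with $L^\ell x=0$. If $x$ has degree $k$, we say that the string has {\em type} $(\ell,c)$, where $c:=k+\ell-1-n$. So $n+c$ is the mean degree of the string. The list of types carries the same information as the ranks of the maps $L^r\colon H^k_{dR}\to H^{k+2r}_{dR}$.

Let $S_\ell$ be the irreducible $\slf_2$-module of dimension $\ell$, graded with centre $n$. For $c\in\Z$, we define a Lefschetz complex $N_c$ with centre $0$. It has a basis $z_i$, for $|i|\leq|c|$, with $\deg z_i=i$; we put $z_i=0$ for $i>|c|$. Set $Lz_i:=z_{i+2}$ and define $\Lambda$ by \eqref{eq:string}. For $c=0$, set $\de=0$. For $c\neq0$, the two parities of $i$ give two irreducible $\slf_2$-modules. We name them $N'$ and $N''$ so that $z_c\in N'$ if $c>0$, and $z_c\in N''$ if $c<0$. Set $\de z_i:=z_{i+1}$ for $z_i\in N'$, and $\de N'':=0$.

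In every case $H_{dR}(N_c)$ is spanned by $[z_c]$. For $c\neq0$, both $\de$ and $\dl$ map $N'$ to $N''$ and vanish on $N''$, so $N_c$ is minimal. Since $\de\neq0$, irreducibility gives $\ker\de\cap\ker\dl=N''=\imm\de+\imm\dl$. Hence, for every $c$, the $\slf_2$-modules $H_{BC}(N_c)$ and $H_A(N_c)$ are irreducible, with
\begin{equation}\label{eq:m}
\dim H_{BC}(N_c)=m(c)\;,\qquad \dim H_A(N_c)=m(-c)\;,\qquad m(c):=\max\{c,\,1-c\}\;.
\end{equation}
We give $S_\ell\otimes N_c$ the tensor product action of $\slf_2$ and the differential $\id\otimes\de$. Its operator $\dl$ is then $\id\otimes\dl$.

\begin{prop}\label{prop:normal}
If the strings of $H_{dR}(A)$ have types $(\ell_j,c_j)$, then every minimal part of $A$ is isomorphic to $\bigoplus_j S_{\ell_j}\otimes N_{c_j}$.
\end{prop}

\begin{proof}
The complex $S_\ell\otimes N_c$ is minimal, and its cohomology $S_\ell\otimes[z_c]$ is one string of type $(\ell,c)$. Apply Corollary \ref{cor:minimal}.
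\end{proof}

\section{Lefschetz complexes of symplectic manifolds}\label{sec:manifolds}

In this section, manifolds are connected, without boundary, and of dimension $2n>0$. Flat bundles have finite positive rank over $\K$. If $E$ is a flat bundle on a symplectic manifold $(X,\omega)$, then $\wedge^\bullet(X;E)$ is a Lefschetz complex with centre $n$, see \cite{yan} and \cite[\S5]{angella-kasuya}. We keep the symbol $\de$ for its differential.

\subsection{Cohomologous symplectic forms}
Let $\omega_0$ and $\omega=\omega_0+\de\theta$ be symplectic forms on $X$, with operators $L_0,\Lambda_0$ and $L,\Lambda$. On maps from the Lefschetz complex of $\omega_0$ to that of $\omega$, we have $\bL F=LF-FL_0$ and $\bLam F=\Lambda F-F\Lambda_0$. Set
\begin{equation}\label{eq:Phi}
K \;:=\; \sum_{j=1}^{n}\frac{(-1)^{j-1}}{(j!)^2}\,\bL^{j-1}\bLam^{j}(\theta\wedge\cdot)\;,\qquad \Phi \;:=\; \id-\de K-K\de \;.
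\end{equation}
The map $K$ is $\mathcal C^\infty(X)$-linear, so $\Phi$ is a differential operator of order at most one.

\begin{prop}\label{prop:Phi}
The operator $\Phi$ satisfies $\Phi\de=\de\Phi$, $\Phi L_0=L\Phi$, and $\Phi\Lambda_0=\Lambda\Phi$. It induces the identity on $H_{dR}$, and isomorphisms from the Bott-Chern and Aeppli cohomologies of $\omega_0$ to those of $\omega$.
\end{prop}

\begin{proof}
We have $\bL(\id)=\de\theta\wedge\cdot=\bd(\theta\wedge\cdot)$. By \eqref{eq:inverse} we have $K=\bL^{-1}(\theta\wedge\cdot)$, since the terms with $j>n$ vanish for degree reasons. Apply Lemma \ref{lem:lift} and Proposition \ref{prop:quasi}.
\end{proof}

\subsection{Estimates for the splitting}\label{subsec:estimates}
Now let $X$ be compact, and write $A:=\wedge^\bullet(X;E)$. Fix a metric on $E$ and an almost-K\"ahler metric on $X$ with fundamental form $\omega$. Then $\Lambda=L^*$. Let $\|\cdot\|_s$, for $s\in\R$, be the Sobolev norms. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ if it holds in both directions. The constants may depend on $s$ and on the fixed data.

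We use the following variant of the Aeppli Laplacian of \cite{tseng-yau}:
$$ \square \;:=\; \Pi^*\Pi+\bigl(\de\de^*+\dl(\dl)^*\bigr)^2 \;. $$
It is non-negative, self-adjoint, of order $4$, and it preserves the degree. Its kernel is $\ker\Pi\cap I^\perp$, where $I:=\imm\de+\imm\dl$.

The operator $\square$ is elliptic. Indeed, its principal symbol at a non-zero $\xi\in T^*_xX$ is the same expression formed in the finite-dimensional Lefschetz complex $\wedge^\bullet T^*_xX\otimes E_x$ with differential $\xi\wedge\cdot$. The kernel of the symbol is therefore isomorphic to $H_A$ of that complex. Since $\xi\wedge\cdot$ is exact, this vanishes by Proposition \ref{prop:quasi}.

We use the standard theory of such operators, see, e.g., \cite[Chapter 1]{gilkey}.
\begin{itemize}
\item[(E1)] The kernel of $\square$ is finite-dimensional, and $A=\ker\square\oplus\imm\square$. The inverse of $\square$ on $\imm\square$ satisfies $\|\square^{-1}a\|_{s+4}\lesssim\|a\|_s$.
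\item[(E2)] There is an $L^2$-orthonormal basis of smooth eigenforms $a_j$, with eigenvalues $\mu_j$. For any such basis, $\|\sum c_ja_j\|_s^2\asymp\sum(1+\mu_j)^{s/2}|c_j|^2$.
\item[(E3)] For $\lambda\geq1$, the number of eigenvalues at most $\lambda$ is $\lesssim\lambda^{2n/4}$.
\end{itemize}

Set $W:=\imm\Pi^*$. The spaces $\ker\square$, $W$, $I$ are mutually orthogonal, and $\imm\square\subseteq W+I$. Hence
$$ A=\ker\square\oplus W\oplus I\;,\qquad \ker\Pi=W^\perp=\ker\square\oplus I \;. $$
In particular $H_A(A)$ is finite-dimensional. The operator $\square$ preserves $I$, and it equals $\Pi^*\Pi$ on $W$, because $\Pi\de=\Pi\dl=0$. So it is bijective on $W$. Since $\Lambda=L^*$, the operator $\Pi^*$ commutes with $L$ and $\Lambda$. Thus $W$ is an $\slf_2$-submodule, and
$$ P:=\square^{-1}\Pi^*\colon A\to W $$
is a map of $\slf_2$-modules. It satisfies \eqref{eq:WP} and $\|Pa\|_{s+2}\lesssim\|a\|_s$.

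\begin{lem}\label{lem:norms}
Let $A=Z\oplus Q$ be the splitting of Proposition \ref{prop:split} for this choice of $W$ and $P$. Then $Z$ is finite-dimensional. For $z\in Z$ and $w_i\in W$,
$$ \bigl\|z+w_0+\de w_1+\dl w_2+\Pi w_3\bigr\|_s \;\asymp\; \|z\|_0+\|w_0\|_s+\|w_1\|_{s+1}+\|w_2\|_{s+1}+\|w_3\|_{s+2} \;. $$
\end{lem}

\begin{proof}
Since $H_A(Z)=H_A(A)$, Lemma \ref{lem:minimal} shows that $Z$ is finite-dimensional. So all norms on $Z$ are equivalent, and the inequality $\lesssim$ is clear. By \eqref{eq:ddF}, the operator $e$ is bounded for $\|\cdot\|_s$. Hence so are the projections onto $Z$ and $Q$. The reverse inequality now follows from \eqref{eq:components}, as $P$ gains two derivatives.
\end{proof}

Let $W_k$ be the space of primitive forms of degree $k$ in $W$. The Lefschetz decomposition
\begin{equation}\label{eq:Wk}
W \;=\; \bigoplus_{k=0}^n\ \bigoplus_{i=0}^{n-k}L^iW_k
\end{equation}
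is orthogonal and stable under $\square$. So the basis in (E2) can be chosen to consist of forms lying in $\ker\square$, in $I$, or in the summands of \eqref{eq:Wk}. We have $W_0=0$, since $\Pi$ vanishes in degree $0$. The next lemma shows that the other spaces $W_k$, with their Sobolev norms up to equivalence, depend only on $n$.

\begin{lem}\label{lem:weyl}
For $1\leq k\leq n$, the space $W_k$ is infinite-dimensional, and the eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$ of $\square$ on $W_k$ satisfy $\lambda_j\asymp j^{2/n}$. Hence expansion in an orthonormal eigenbasis identifies $W_k$ with the space of rapidly decreasing sequences $(c_j)_{j\geq1}$, and $\|\cdot\|_s^2\asymp\sum_j j^{s/n}|c_j|^2$.
\end{lem}

\begin{proof}
The lower bound for $\lambda_j$ follows from (E3), and the last statement follows from the first one and (E2). We prove the upper bound with test forms.

Choose Darboux coordinates $x_i,y_i$, with $\omega=\sum\de x_i\wedge\de y_i$, on a neighbourhood of a cube $[0,a]^{2n}$. Choose a flat frame of $E$ there, and let $\varepsilon$ be its first element. Fix a non-zero smooth function $u$ with compact support in $(0,1)^{2n}$. For $N\geq1$, cut the cube into $N^{2n}$ cubes $p_\nu+[0,r]^{2n}$, where $r=a/N$. Set
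$$ u_\nu:=u\Bigl(\frac{\cdot-p_\nu}{r}\Bigr)\;,\qquad \psi_\nu:=u_\nu\,\de x_1\wedge\dots\wedge\de x_k\otimes\varepsilon\;,\qquad t_\nu:=\Pi^*\Pi\psi_\nu \;. $$
The form $\psi_\nu$ is primitive, so $t_\nu\in W_k$. In $\Pi\psi_\nu=-\de\Lambda\de\psi_\nu$, the coefficient of $\de y_1\wedge\de x_2\wedge\dots\wedge\de x_k\otimes\varepsilon$ is $\pm\partial^2u_\nu/\partial y_1^2$. This function is not identically zero, because $u$ is non-zero and has compact support. Also, $\Pi\Pi^*\Pi$ is a differential operator of order at most $6$. So, with constants independent of $N$ and $\nu$,
$$ \|\psi_\nu\|_0\lesssim r^{n}\;,\qquad \|\Pi\psi_\nu\|_0\gtrsim r^{n-2}\;,\qquad \|\Pi t_\nu\|_0\lesssim r^{n-6} \;. $$
From $\|\Pi\psi_\nu\|_0^2=\langle t_\nu,\psi_\nu\rangle$ we get $\|t_\nu\|_0\gtrsim r^{n-4}$. Therefore $\|\Pi t_\nu\|_0\lesssim N^2\|t_\nu\|_0$.

The forms $t_\nu$ have disjoint supports. So they span a subspace of $W_k$ of dimension $N^{2n}$ on which $\langle\square t,t\rangle=\|\Pi t\|_0^2\lesssim N^4\|t\|_0^2$. The min-max principle gives $\lambda_{N^{2n}}\lesssim N^4$. Taking $N=\lceil j^{1/(2n)}\rceil$ gives $\lambda_j\lesssim j^{2/n}$.
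\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:classification}
Let $(X_0,\omega_0)$ and $(X_1,\omega_1)$ be compact symplectic manifolds of dimension $2n$, with flat bundles $E_0$ and $E_1$. Let $\varphi\colon H^\bullet_{dR}(X_0;E_0)\to H^\bullet_{dR}(X_1;E_1)$ be a graded linear isomorphism commuting with the Lefschetz operators. Then $\varphi$ is induced by an isomorphism of Lefschetz complexes
$$ \Psi\colon\wedge^\bullet(X_0;E_0)\to\wedge^\bullet(X_1;E_1) $$
such that $\|\Psi a\|_s\asymp\|a\|_s$ for every $s\in\R$.

In particular, the two Lefschetz complexes are isomorphic if and only if the maps $L^r\colon H^k_{dR}\to H^{k+2r}_{dR}$ have the same rank on both sides for all $k,r\geq0$.
\end{thm}

\begin{proof}
Apply Section \ref{subsec:estimates} to both complexes, and mark the resulting spaces with superscripts $(0)$ and $(1)$.

\step{1}{The minimal parts.}
By Corollary \ref{cor:minimal}, the map $\varphi$ is induced by an isomorphism $f\colon Z^{(0)}\to Z^{(1)}$ of finite-dimensional Lefschetz complexes.

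\step{2}{The acyclic parts.}
By Lemma \ref{lem:weyl}, matching the ordered eigenbases gives isomorphisms $\sigma\colon W^{(0)}_k\to W^{(1)}_k$ with $\|\sigma w\|_s\asymp\|w\|_s$ for all $s$. Using \eqref{eq:Wk}, extend them by $\sigma(L^iw):=L^i\sigma(w)$ to an isomorphism of $\slf_2$-modules $\sigma\colon W^{(0)}\to W^{(1)}$. The primitive components of a form are obtained from it by bundle maps. So the estimate $\|\sigma w\|_s\asymp\|w\|_s$ holds on all of $W^{(0)}$.

\step{3}{The isomorphism.}
Define
$$ \Psi\bigl(z+w_0+\de w_1+\dl w_2+\Pi w_3\bigr) \;:=\; fz+\sigma w_0+\de\sigma w_1+\dl\sigma w_2+\Pi\sigma w_3 \;. $$
By Proposition \ref{prop:split}, this map is well defined and bijective. By \eqref{eq:relations} and \eqref{eq:LonQ}, it commutes with $\de$ and $L$. It induces $\varphi$, because the summands $Q$ are acyclic. The estimates follow from Lemma \ref{lem:norms}.

The last statement holds because the ranks determine the Jordan form of $L$ on the graded space $H^\bullet_{dR}$.
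\end{proof}

\section{Symplectic cohomologies for infra-solvmanifolds}\label{sec:solv}

In this section, we recall the finite-dimensional de Rham models and prove the main theorem.

\subsection{Notations}\label{subsec:model}
An {\em infra-solvmanifold} is a manifold $\Delta\backslash G$, where $G$ is a connected simply-connected solvable Lie group and $\Delta\subset G\rtimes\Aut(G)$ is a torsion-free subgroup whose image in $\Aut(G)$ has compact closure. Let $X$ be a compact one. Its fundamental group $\Gamma$ is torsion-free and virtually polycyclic.

The group $\Gamma$ is Zariski-dense in its real algebraic hull $\mathcal H=U\rtimes T$. Here $U$ is the unipotent radical, which has dimension $\operatorname{rank}\Gamma$, and $T$ is reductive. The group $\mathcal H$ acts on $U=\mathcal H/T$, and $X$ is diffeomorphic to $\Gamma\backslash U$, \cite[Theorem 1.2, Theorem 1.4]{baues}. We fix such an identification.

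Let $E$ be a flat bundle with monodromy $\rho\colon\Gamma\to\GL(V)$. Regard $V$ as a real vector space, and let $\mathcal H_\rho$ be the Zariski closure of $\Gamma$ in $\mathcal H\times\GL(V)$. The projection $\mathcal H_\rho\to\mathcal H$ is an isomorphism on unipotent radicals, \cite[\S3]{kasuya-central}. Hence $\mathcal H_\rho=U\rtimes T_\rho$, where $T_\rho$ is the preimage of $T$ and is reductive. The forms in $\wedge^\bullet(X;E)$ are the $\Gamma$-invariant $V$-valued forms on $U$. Let
$$ A^\bullet_\Gamma(E) \;\simeq\; \bigl(\wedge^\bullet\mathfrak u^*\otimes V\bigr)^{T_\rho} $$
be the sub-complex of the $\mathcal H_\rho$-invariant ones, where $\mathfrak u$ is the Lie algebra of $U$. It is finite-dimensional, and it is a complex subspace if $E$ is a complex bundle. For the trivial real line bundle we write $A^\bullet_\Gamma$.

\begin{thm}[{\cite[Theorem 1.8]{baues}, \cite[Theorem 1.3]{kasuya-central}}]\label{thm:derham}
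The inclusion $A^\bullet_\Gamma(E)\hookrightarrow\wedge^\bullet(X;E)$ induces an isomorphism in de Rham cohomology.
\end{thm}

The statement in \cite{kasuya-central} is that the restriction map $H^\bullet(\mathcal H_\rho,V)\to H^\bullet(\Gamma,V)$, from rational cohomology to group cohomology, is bijective. It takes the form above for the following reason, see \cite[\S2]{kasuya-nomizu}. The polynomial $V$-valued forms on $U$ are a resolution of $V$ by rational $\mathcal H_\rho$-modules. These modules are induced from the reductive group $T_\rho$, so they are injective. The smooth $V$-valued forms are a resolution of $V$ by acyclic $\Gamma$-modules. The inclusion of the first resolution in the second induces the restriction map on the cohomology of the invariants.

\begin{note}\label{note:solv}
Let $X=\solvmfd$ be a solvmanifold, with Lie algebra $\g$ and nilradical $\mathfrak n$. Choose a linear complement $\mathfrak v$ of $\mathfrak n$ such that $(\ad_Y)_{\mathrm s}\,\mathfrak v=0$ for all $Y\in\mathfrak v$, where the subscript denotes the semi-simple part. The map $Y\mapsto(\ad_Y)_{\mathrm s}$, extended by zero on $\mathfrak n$, integrates to a representation $\Ad_{\mathrm s}\colon G\to\Aut(\g)$. It is diagonal in some basis of $\g_\C$, with characters $\alpha_i$. Let $x_i$ be the dual basis.

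The hull of $G$ is the semi-direct product of $U$ with the Zariski closure of $\Ad_{\mathrm s}(G)$, and $\mathcal H$ is the closure of $\Gamma$ in it, \cite[\S3]{kasuya-central}. The orbit map $G\to U$ is a diffeomorphism, \cite[Proposition 2.3]{baues}. It pulls the left-invariant $1$-forms of $U$ back to the constant combinations of the forms $\alpha_ix_i$. Hence, in multi-index notation,
\begin{equation}\label{eq:AGamma}
A^\bullet_\Gamma\otimes\C \;=\; \C\bigl\langle\alpha_J\,x_J \;:\; \alpha_J|_\Gamma=1\bigr\rangle \;.
\end{equation}
This is the complex of \cite[Corollary 7.6]{kasuya-jdg} and \cite[Note 6.5]{angella-kasuya}.
\end{note}

\subsection{Arbitrary symplectic forms}

\begin{thm}\label{thm:main}
Let $X$ be a compact $2n$-dimensional infra-solvmanifold, $\omega$ a symplectic form on $X$, and $E$ a flat vector bundle on $X$. Then $\omega=\omega_0+\de\theta$ for some $\omega_0\in A^2_\Gamma$ and some $1$-form $\theta$. For any such choice, $\omega_0$ is symplectic, its operators $L_0$ and $\Lambda_0$ make $A^\bullet_\Gamma(E)$ a Lefschetz complex, and the following hold.
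\begin{enumerate}
\item There is an automorphism $\Psi$ of the complex $(\wedge^\bullet(X;E),\de)$ such that
$$ \Psi L_0=L\Psi \qquad\text{and}\qquad \Psi\Lambda_0=\Lambda\Psi \;. $$
It induces the identity in de Rham cohomology, and $\Psi^{\pm1}$ are bounded in every Sobolev norm.
\item The finite-dimensional space $\Psi(A^\bullet_\Gamma(E))$ is stable under the operators $\de$, $\dl$, $L$, $\Lambda$ of $\omega$. Its inclusion in $\wedge^\bullet(X;E)$ induces isomorphisms in de Rham, Bott-Chern, and Aeppli cohomology.
\item The differential operator $\Phi$ in \eqref{eq:Phi} induces isomorphisms of $\slf_2$-modules
$$ H^\bullet_{BC}\bigl(A^\bullet_\Gamma(E)\bigr)\stackrel{\simeq}{\to}H^\bullet_{BC}(X,\omega;E) \qquad\text{and}\qquad H^\bullet_{A}\bigl(A^\bullet_\Gamma(E)\bigr)\stackrel{\simeq}{\to}H^\bullet_{A}(X,\omega;E) \;. $$
\end{enumerate}
\end{thm}

\begin{proof}
The forms $\omega_0$ and $\theta$ exist by Theorem \ref{thm:derham}. For non-degeneracy we argue as in \cite{kasuya-jsg}. Since $\int_X\omega_0^n=\int_X\omega^n\neq0$, the form $\omega_0$ is non-degenerate at some point. Its lift to $U$ is left-invariant, so it is non-degenerate everywhere. This lift and its inverse bi-vector are $\mathcal H_\rho$-invariant. Hence $L_0$ and $\Lambda_0$ preserve $A^\bullet_\Gamma(E)$.

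The forms $\omega_0$ and $\omega$ induce the same Lefschetz operator on $H^\bullet_{dR}(X;E)$. So (1) is Theorem \ref{thm:classification} with $\varphi=\id$. By (1), Proposition \ref{prop:Phi}, and Theorem \ref{thm:derham}, the restrictions of $\Psi$ and $\Phi$ to $A^\bullet_\Gamma(E)$ are quasi-isomorphisms into the Lefschetz complex of $\omega$. The first of them is injective. Now (2) and (3) follow from Proposition \ref{prop:quasi}.
\end{proof}

\subsection{Left-invariant symplectic forms}
For left-invariant forms, the automorphism can be chosen to preserve the wedge product.

\begin{prop}\label{prop:invariant}
Let $\omega$ be a left-invariant symplectic form on a solvmanifold $\solvmfd$. Then there is $g\in G$ such that the right translate $\omega_0:=R_g^*\omega$ belongs to $A^2_\Gamma$. With this choice of $\omega_0$, one can take $\Psi=R_{g^{-1}}^*$ in Theorem \ref{thm:main}. Moreover, $\Psi(A^\bullet_\Gamma)$ is the complex of Note \ref{note:solv} built from the complement $\Ad_{g^{-1}}\mathfrak v$.
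\end{prop}

\begin{proof}
Let $\mu\colon\wedge^\bullet X\to\wedge^\bullet\g^*$ be the symmetrization map of \cite[Theorem 7]{belgun}. It averages the coefficients of a form, in a left-invariant frame, against the right-invariant probability measure on $X$. It commutes with $\de$ and fixes left-invariant forms. If $\alpha$ is a character that is trivial on $\Gamma$, then $\int_X\alpha=\alpha(h)\int_X\alpha$ for all $h\in G$. So $\int_X\alpha=0$ unless $\alpha=1$. By \eqref{eq:AGamma}, the map $\mu$ preserves $A^\bullet_\Gamma$.

Applying $\mu$ to the equation $\omega=\omega_0+\de\theta$, we may therefore assume that $\omega_0\in A^2_\Gamma$ and $\theta$ are left-invariant. Each form $\omega_t:=\omega_0+t\,\de\theta$ is left-invariant and has $\int_X\omega_t^n\neq0$, so it is symplectic. Following \cite{moser}, define left-invariant vector fields $Y_t$ by $\iota_{Y_t}\omega_t=-\theta$. Their flow is $R_{g(t)}$, where $g'(t)=g(t)Y_t$ and $g(0)=1$, and
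$$ \frac{\de}{\de t}\,R_{g(t)}^*\omega_t \;=\; R_{g(t)}^*\bigl(\de\theta+\de\iota_{Y_t}\omega_t\bigr) \;=\; 0 \;. $$
So $R_g^*\omega=\omega_0$ for $g=g(1)$. Right translations act on the flat bundle $E=\Gamma\backslash(G\times V)$ through the first factor. Since $G$ is connected, they act trivially in cohomology. Hence $R^*_{g^{-1}}$ has the properties required of $\Psi$.

Finally, let $h\in G$. Since $\Ad_h$ is the identity modulo $\mathfrak n$, replacing $\mathfrak v$ by $\Ad_h\mathfrak v$ conjugates $\Ad_{\mathrm s}$ by $\Ad_h$. This keeps the characters $\alpha_i$ and replaces $x_i$ by $x_i\circ\Ad_h^{-1}=R_h^*x_i$. As $R_h^*\alpha_i=\alpha_i(h)\,\alpha_i$, the new complex is $R_h^*A^\bullet_\Gamma$.
\end{proof}

Thus the hypothesis $\omega\in A^2_\Gamma$ of \cite[Theorem 6.8]{angella-kasuya} can always be met by a suitable choice of $\mathfrak v$.

\section{Applications}\label{sec:applications}

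In this section, we determine how small a sub-complex can be, and we show that it has to depend on the symplectic form.

\subsection{The smallest sub-complex}
Write $[\ell]:=t^{1-\ell}+t^{3-\ell}+\dots+t^{\ell-1}$, and recall that $m(c)=\max\{c,1-c\}$. For trivial coefficients, the first part of the next result is another form of the dimension formulas of \cite{tty}.

\begin{cor}\label{cor:numbers}
Let $(X,\omega)$ be a compact $2n$-dimensional symplectic manifold with a flat bundle $E$. Let $(\ell_j,c_j)$ be the types of the strings of $H^\bullet_{dR}(X;E)$, as in Section \ref{subsec:normal}.
\begin{enumerate}
\item One has
$$ \sum_k\dim H^k_{BC}(X;E)\,t^{k-n}=\sum_j[\ell_j]\,[m(c_j)]\;,\qquad \sum_k\dim H^k_{A}(X;E)\,t^{k-n}=\sum_j[\ell_j]\,[m(-c_j)] \;. $$
\item Among the Lefschetz sub-complexes of $\wedge^\bullet(X;E)$ whose inclusion induces isomorphisms on $H_{BC}$ and $H_A$, the least dimension is
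$$ \sum_j\ell_j\,\bigl(2|c_j|+1\bigr) \;. $$
Any two such sub-complexes of this dimension are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition \ref{prop:split}, Proposition \ref{prop:normal}, and \eqref{eq:m}. By the same propositions, a minimal part $Z$ of $\wedge^\bullet(X;E)$ is a sub-complex as in (2), and it has the stated dimension. Let $B$ be any sub-complex as in (2), and let $Z_B$ be a minimal part of $B$. The composition $Z_B\to\wedge^\bullet(X;E)\to Z$ induces isomorphisms on $H_{BC}$ and $H_A$. So it is bijective by Lemma \ref{lem:minimal}. Hence $\dim B\geq\dim Z$, and equality forces $B=Z_B\simeq Z$.
\end{proof}

On an infra-solvmanifold, the types are found by finite-dimensional linear algebra in $A^\bullet_\Gamma(E)$. We also obtain the converse of Macr\`i's theorem.

\begin{cor}
Let $\omega$ be a left-invariant symplectic form on a solvmanifold $X=\solvmfd$. The inclusion $\wedge^\bullet\g^*\hookrightarrow\wedge^\bullet X$ induces an isomorphism on $H_{BC}$ if and only if it induces one on $H_{dR}$.
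\end{cor}

\begin{proof}
The symmetrization map $\mu$ is a morphism, so $\wedge^\bullet X=\wedge^\bullet\g^*\oplus\ker\mu$ as Lefschetz complexes. If $H_{BC}(\ker\mu)=0$, then a minimal part of $\ker\mu$ is zero by Lemma \ref{lem:minimal}. So $H_{dR}(\ker\mu)=0$. The other implication is Proposition \ref{prop:quasi}.
\end{proof}

\subsection{Examples}
We shorten $e^i\wedge e^j$ to $e^{ij}$. The two manifolds below are taken from the list in \cite[\S4.1]{angella-kasuya}.

\begin{ex}[A left-invariant form for which $A^\bullet_\Gamma$ must be moved]\label{ex:sol}
Consider a $4$-dimensional solvmanifold with structure equations
$$ \de e^1=\de e^2=0\;,\qquad \de e^3=-e^{23}\;,\qquad \de e^4=e^{24} \;. $$
Take $\mathfrak v=\R e_2$. Then $A^\bullet_\Gamma$ is the algebra generated by $e^1$, $e^2$, $e^{34}$, with zero differential. The left-invariant form $\omega=e^{12}+e^{34}+e^{23}$ is symplectic. We have $e^{134}=L(e^1-e^3)$ and $e^{234}=Le^2$. Since $\Lambda L=\id$ on $1$-forms,
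$$ \dl e^{134}=e^{23}\notin A^2_\Gamma\;,\qquad \dl e^{234}=0 \;. $$
So $A^\bullet_\Gamma$ is not stable under $\dl$, and $A^3_\Gamma\cap\ker\dl$ has dimension $1$. On the other hand, $[\omega]=[e^{12}+e^{34}]$ satisfies the Hard Lefschetz Condition. So all the $c_j$ vanish, and $\dim H^3_{BC}(X;\R)=b_3=2$ by Corollary \ref{cor:numbers}. Hence some Bott-Chern classes have no representative in $A^\bullet_\Gamma$.
\end{ex}

\begin{ex}[The Kodaira-Thurston manifold]
Here $\de e^1=\de e^2=\de e^3=0$ and $\de e^4=e^{23}$, and $A^\bullet_\Gamma=\wedge^\bullet\g^*$. The space $H^1_{dR}$ has basis $e^1,e^2,e^3$, and $H^2_{dR}$ has basis $e^{12},e^{13},e^{24},e^{34}$. Let $\omega$ be any symplectic form. Since $[\omega]^2\neq0$, the class $[\omega]$ involves $e^{24}$ or $e^{34}$. So the skew form $\int_X\omega\wedge a\wedge b$ on $H^1_{dR}$ is non-zero, and $L\colon H^1_{dR}\to H^3_{dR}$ has rank $2$. The strings therefore have types
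$$ (3,0)\;,\quad (2,0)\ \text{twice}\;,\quad (1,0)\ \text{three times}\;,\quad (1,-1)\;,\quad (1,1) \;. $$
By Theorem \ref{thm:classification}, all symplectic forms on this manifold have isomorphic Lefschetz complexes. The Bott-Chern numbers are $1,3,5,3,1$, as found in \cite{angella-kasuya} for one invariant form. The least dimension in Corollary \ref{cor:numbers} is $16=\dim A^\bullet_\Gamma$. So in this case the sub-complex in Theorem \ref{thm:main} is as small as possible.
\end{ex}

\begin{rem}
On no compact manifold does a single finite-dimensional space of forms contain Bott-Chern representatives for all the symplectic forms in a given class. Indeed, \eqref{eq:relations} gives $\dl(u\,\omega^n)=n\,\de u\wedge\omega^{n-1}$ for every function $u$. So the only representatives of classes in $H^{2n}_{BC}(X;\R)\simeq\R$ are the constant multiples of $\omega^n$. By \cite{moser}, the pull-backs of $\omega^n$ by diffeomorphisms isotopic to the identity are all the volume forms with the same integral. These span an infinite-dimensional space. The dependence on $\omega$ of the sub-complex in Theorem \ref{thm:main} is therefore unavoidable.
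\end{rem}

\end{document}
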